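\documentclass[11pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\s{\mathfrak{s}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}_2}

\title{Hardness of the Dehn surgery number by 10/8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that it is NP-hard to compute the Dehn surgery number of a closed 3-manifold, and NP-hard to decide whether a closed 3-manifold embeds smoothly in the four-sphere. Both results hold for hyperbolic manifolds. The spin structures on our manifolds encode the colorings of a hypergraph, and Furuta's 10/8-theorem rules out the improper ones.
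\end{abstract}

\section{Introduction}

A theorem of Lickorish and Wallace \cite{Lic,Wal} presents each closed oriented 3-manifold $M$ as Dehn surgery on some link in $S^3$. The least number of components of such a link is the \emph{Dehn surgery number} $S(M)$. It is at least the weight of $\pi_1(M)$, meaning the least number of normal generators, and hence at least $b_1(M)$. No algorithm is known that computes $S(M)$, or that decides when these bounds are attained. As far as we know, it has also been open whether the problem is hard in the sense of complexity theory. The same is true of deciding whether $M$ embeds smoothly in $S^4$, which is the algorithmic form of \cite[Problem 3.20]{Kirby}.

Further lower bounds on $S(M)$ have come slowly. In 1990, Boyer and Lines \cite{BL} obtained one from the Casson invariant. Auckly \cite{Auck} then used gauge theory, and Hom, Karakurt and Lidman \cite{HKL} used Heegaard Floer homology. In 2019, Hedden, Kim, Mark and Park \cite{HKMP} found irreducible homology $S^1\times S^2$s of weight one that are not surgery on a knot. In 2024, Liu and Piccirillo \cite{LP} gave a short obstruction from Furuta's 10/8-theorem \cite{Furuta}, which Azarpendar \cite{Aza} applied to chainmail links. In 2026, Daemi, Liu and Miller Eismeier \cite{DLM} proved that $S$ is unbounded on homology spheres, and Golla and Kegel \cite{GK} found lens spaces that are not integral surgery on any two-component link.

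On the algorithmic side, NP-hardness was proved for the genus of a knot in a 3-manifold in 2006 \cite{AHT}, for embedding simplicial complexes in $\mathbb{R}^4$ in 2011 \cite{MTW}, and for Heegaard genus in 2017 \cite{BDS}. The closest work to ours is that of de Mesmay, Rieck, Sedgwick and Tancer \cite{MRST1,MRST2} and of Koenig and Tsvietkova \cite{KT}. They show that it is NP-hard to embed a 3-manifold with boundary in $\mathbb{R}^3$, and to find a large trivial sublink of a given link. In those problems the link or its exterior is part of the input. To bound $S(M)$ from below, one has to exclude every link in $S^3$ at once.

In this note we do this with the argument of Liu and Piccirillo. They observe that the trace of a surgery description with few components can be forced by homology to be spin. They then exclude each of the two spin structures on their manifolds by building a filling whose signature is nearly its second Betti number. We run this argument on exponentially many spin structures, arranged so that the ones it fails to exclude are the solutions of an NP-complete problem.

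A \emph{3-uniform hypergraph} $G$ is a finite set of vertices with a collection of three-element subsets, called edges. It is \emph{2-colorable} if the vertices can be split into two sets, neither of which contains an edge. Deciding this is NP-complete \cite{Lov}.

\begin{theorem}\label{thm:surgery}
From a 3-uniform hypergraph $G$ one can construct, in polynomial time, a closed hyperbolic 3-manifold $M$ and an integer $m$ such that
\begin{enumerate}
\item $H_1(M)\cong\Z^m$, the weight of $\pi_1(M)$ is $m$, and every spin structure on $M$ has Rokhlin invariant zero;
\item $S(M)=m$ if and only if $G$ is 2-colorable.
\end{enumerate}
In particular, computing the Dehn surgery number is NP-hard.
\end{theorem}

The theorem holds whether surgery coefficients are rational or are required to be integers. We give our manifolds by surgery diagrams with framings written in unary. Such a diagram can be turned into a triangulation in polynomial time (compare \cite{HLP}), so either form of input may be used. A variant of the construction treats the embedding problem.

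\begin{theorem}\label{thm:embed}
It is NP-hard to decide whether a closed hyperbolic 3-manifold embeds smoothly in $S^4$.
\end{theorem}

The \emph{embedding number} $\varepsilon(M)$ of Aceto, Golla and Larson \cite{AGL} is the least $k$ for which $M$ embeds smoothly in $\#^kS^2\times S^2$. For this invariant the argument gives a large gap.

\begin{corollary}\label{coro:approx}
For every $\delta>0$, it is NP-hard to approximate the embedding number of a closed hyperbolic 3-manifold within a factor of $c^{1-\delta}$, where $c$ is the size of the given surgery diagram.
\end{corollary}

Encoding variables by Hopf links and constraints by Brunnian links is an idea from \cite{MRST2,KT}. Obstructing embeddings in $S^4$ by applying the 10/8-theorem to several spin structures appears in work of Donald \cite{Don}. Our contribution is a Brunnian braid that adds a large signature to a spin filling exactly when all three of its strands are characteristic, together with the reductions that use it. We do not settle whether either problem is decidable. Our manifolds have large first Betti number, so the results say nothing about recognizing surgeries on knots.

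\section{Preliminaries}

A \emph{spin filling} of a spin 3-manifold $(M,\s)$ is a compact connected smooth spin 4-manifold with boundary $(M,\s)$. Nothing is assumed about its fundamental group. Reversing orientation identifies the spin structures on $M$ and $-M$, and preserves the Betti numbers of their fillings. Our only input from gauge theory is the following.

\begin{theorem}[{\cite[Theorem 1]{Furuta}}]\label{thm:furuta}
If $Z$ is a closed smooth spin 4-manifold whose intersection form is indefinite, then $4b_2(Z)\geq 5|\sigma(Z)|+8$.
\end{theorem}

As in \cite{LP}, we build spin fillings with Kaplan's calculus \cite{Kaplan}; see \cite[Section 5.7]{GS}. Let $M$ be integral surgery on a framed link $L$. The \emph{trace} of $L$ is the 4-manifold obtained by attaching 2-handles to $B^4$ along $L$.

\begin{definition}
A sublink $L'\subset L$ is \emph{characteristic} if $lk(L',K)\equiv lk(K,K)\pmod 2$ for every component $K$ of $L$. Here $lk(K,K)$ denotes the framing of $K$.
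\end{definition}

Spin structures on $M$ correspond bijectively to characteristic sublinks, and a spin structure extends over the trace exactly when its sublink is empty. The bijection is affine: changing the spin structure by $\alpha\in H^1(M;\F)$ adds or removes exactly those components on whose meridians $\alpha$ is nonzero. If one component of $L'$ is slid over another, their band sum replaces both of them in $L'$. A blow-up adds a split $\pm1$-framed unknot to $L'$.

\begin{lemma}\label{lem:kaplan}
Let $L$ have $r$ components and trace $X$. Suppose that the characteristic sublink of $\s$ is an unlink whose framings add up to $e\geq1$. Then $(M,\s)$ has a spin filling $X'$ with
\[
b_2(X')=r+e-2,\qquad b^+(X')=b^+(X)-1,\qquad b^-(X')=b^-(X)+e-1.
\]
\end{lemma}

\begin{proof}
Slide the components of the unlink together, so that the characteristic sublink becomes one unknot with framing $e$. Blow up a $(-1)$-framed unknot and slide the characteristic knot over it. The characteristic knot is still unknotted, and its framing has dropped by one. After $e-1$ such steps it has framing $+1$. Blowing it down leaves a diagram in which the empty sublink is characteristic for $\s$. Let $X'$ be its trace.
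\end{proof}

\subsection{Some surgeries on closed pure braids}\label{sec:braids}

Fix $g\geq3$. Let $D$ be the unit disk, and let $z_1,\dots,z_g$ be equally spaced points on the circle of radius $1/2$. For a nonempty set $A\subset\{1,\dots,g\}$, let $\gamma_A$ be the boundary of a thin convex neighborhood of the convex hull of $\{z_j:j\in A\}$. It encloses no other $z_j$. Regard $D\times S^1$ as an unknotted solid torus in $S^3$, embedded so that the circles $U_j=\{z_j\}\times S^1$ form an unlink.

A \emph{letter} is a pair $(A,k)$ with $k$ a nonzero integer. A word in such letters determines a framed link $L^*$ as follows. Give every $U_j$ framing $0$. For each letter $(A,k)$ in turn, place a $0$-framed copy of $\gamma_A$ in a new fiber $D\times\{\theta\}$, and add a small meridian $\gamma'_A$ of it with framing $k$. Let $Y$ be the result of surgery on $L^*$.

There is a second diagram for $Y$. A slam dunk removes $\gamma_A'$ and gives $\gamma_A$ the coefficient $-1/k$. A Rolfsen twist then removes $\gamma_A$ and puts $k$ full twists in the strands indexed by $A$; see \cite[Section 5.3]{GS}. Doing this for every letter gives a framed link $L=K_1\cup\dots\cup K_g$, which is the closure of a pure braid. Its linking matrix is
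\begin{equation}\label{eq:linking}
\sum_{(A,k)}k\,\mathbf{1}_A\mathbf{1}_A^{T},
\end{equation}
where $\mathbf{1}_A$ is the indicator vector of $A$. For $I\subset\{1,\dots,g\}$, let $L_I$ be the sublink of $L$ indexed by $I$. By convexity, $\gamma_A$ is isotopic to $\gamma_{A\cap I}$ in the complement of the points indexed by $I$, or bounds a disk there if $A\cap I$ is empty. So $L_I$ is described by the same word with each $A$ replaced by $A\cap I$.

We use words of one particular form. Let $\mathcal{P}$ be a collection of $p\geq0$ disjoint two-element subsets of $\{1,\dots,g\}$, called \emph{pairs}. Let $\mathcal{T}$ be a nonempty collection of three-element subsets, called \emph{triples}. Put
\[
r=g+2p+14|\mathcal{T}|,
\]
and let $a\geq 8r$ be a multiple of $4$. The word consists of one letter $(B,1)$ for each pair $B$, followed, for each triple $\{i,j,k\}$, by the seven letters
\begin{equation}\label{eq:gadget}
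(\{i,j,k\},a)\ (\{i\},a)\ (\{j\},a)\ (\{k\},a)\ (\{i,j\},-a)\ (\{j,k\},-a)\ (\{i,k\},-a).
\end{equation}
These are the seven curves of the lantern relation, with each twist raised to the power $a$. The link $L^*$ has $r$ components.

Call $I\subset\{1,\dots,g\}$ \emph{admissible} if it contains exactly one element of each pair. Let $v(I)$ be the number of triples contained in $I$.

\begin{lemma}\label{lem:sublinks}
The linking matrix of $L$ has a block $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ for each pair and is zero elsewhere. In particular $H_1(Y)\cong\Z^{g-p}$. If $I$ is admissible and $v(I)=0$, then $L_I$ is an unlink.
\end{lemma}

\begin{proof}
The letters \eqref{eq:gadget} contribute $a+a-2a=0$ to each of their diagonal entries of \eqref{eq:linking}, and $a-a=0$ to each of their off-diagonal entries. This proves the first claim.

A letter with at most one strand does not change the underlying braid. So if $I$ is admissible, the letters of the pairs contribute nothing to the braid of $L_I$. Neither does a triple that meets $I$ in at most one element. If a triple meets $I$ in exactly two elements, only two of its letters contribute. They twist the same two strands along the same curve, by $a$ and by $-a$, and so they cancel.
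\end{proof}

\begin{lemma}\label{lem:fillings}
Sending a characteristic sublink $L'\subset L^*$ to $I=\{j:U_j\subset L'\}$ gives an affine bijection from the spin structures on $Y$ to the admissible sets, viewed as vectors in $\F^g$. Write $\s_I$ for the spin structure corresponding to $I$. If $p\geq1$ or $v(I)\geq1$, then $(Y,\s_I)$ has a spin filling $X'_I$ with $b^\pm(X'_I)>0$ and
\[
b_2(X'_I)=r+p+4a\,v(I)-2,\qquad \sigma(X'_I)=-4a\,v(I).
\]
\end{lemma}

\begin{proof}
Let $L'$ be a sublink of $L^*$. For a letter $(A,k)$, let $y,y'\in\F$ record whether its curves $\gamma_A$ and $\gamma'_A$ belong to $L'$. The conditions for $L'$ to be characteristic at $\gamma_A$ and at $\gamma_A'$ are, respectively,
\[
|A\cap I|+y'\equiv0,\qquad y+ky'\equiv k\pmod 2.
\]
The condition at $U_j$ is that the sum of $y$ over the letters with $j\in A$ is zero.

For a letter of a triple, $k$ is even, so $y=0$. The pairs are disjoint, so the conditions at the $U_j$ then say that $y=0$ for the letter of each pair too. For such a letter $k=1$, so $y'=1$ and $|A\cap I|$ is odd. Hence the characteristic sublinks are exactly the links
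\[
L'=\bigcup_{j\in I}U_j\ \cup\bigcup_{|A\cap I|\text{ odd}}\gamma'_A
\]
with $I$ admissible, where the second union runs over letters. This gives the bijection.

No $\gamma_A$ belongs to $L'$, so $L'$ is an unlink. We add up its framings. Each $U_j$ contributes $0$ and each pair contributes $1$. A triple that meets $I$ in $0$, $1$, $2$ or $3$ elements contributes, respectively,
\[
0,\qquad a+a-2a=0,\qquad 2a-2a=0,\qquad a+3a=4a.
\]
The total is $e=p+4a\,v(I)$.

Let $\ell=p+7|\mathcal{T}|$ be the number of letters. Each letter gives a unimodular block $\left(\begin{smallmatrix}0&1\\1&k\end{smallmatrix}\right)$ of signature zero in the linking matrix of $L^*$. Splitting off these blocks leaves the matrix \eqref{eq:linking}. So the trace of $L^*$ has $b^+=\ell+p$ and $b^-=\ell$. Lemma \ref{lem:kaplan} now gives a filling with $b_2=r+e-2$, $b^+=\ell+p-1$ and $b^-=\ell+e-1$.
\end{proof}

\subsection{Some knots in handlebodies}

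The next lemma is used only to make our examples hyperbolic. A compact orientable 3-manifold is \emph{simple} if it is irreducible and boundary-irreducible and contains no essential annulus or torus. We quote three results.
\begin{enumerate}
\item[(M1)] In a compact oriented 3-manifold with no sphere in its boundary, every knot is smoothly concordant to a knot with simple exterior \cite{Myers1}.
\item[(M2)] Let two simple manifolds, neither a ball, be glued along a connected subsurface of their boundaries with negative Euler characteristic. If in each manifold this subsurface and the rest of the boundary are incompressible, then the union is simple \cite[Lemma 2.1]{Myers2}.
\item[(GT)] Fix disjoint embedded horoball neighborhoods of the cusps of a finite-volume hyperbolic 3-manifold. Filling every cusp along a slope of length greater than $2\pi$ gives a closed manifold with a negatively curved metric. This is the $2\pi$-theorem of Gromov and Thurston; see \cite{BH}.
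\end{enumerate}
Let $P$ be the disk $D$ with small open disks about $z_1,\dots,z_g$ removed, and let $H=P\times[0,1]$. This is a handlebody of genus $g$.

\begin{lemma}\label{lem:knot}
There is a constant $g_0$ such that for each $g\geq g_0$ there is a knot $J\subset H$ with the following properties.
\begin{enumerate}
\item $J$ is concordant in $H$ to an unknot contained in a ball.
\item Every integral surgery on $J$ in $H$ is simple.
\item $J$ can be drawn in time polynomial in $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Remove a small disk about the origin from $P$, and take the quotient by the rotation of order $g$. The result is a pair of pants $P_0$, which we regard as independent of $g$. Put $V=P_0\times[0,1]$. Let $N\subset\partial V$ be the annulus lying over the boundary circle that comes from the origin, and let $F$ be the closure of $\partial V\setminus N$. Thus $F$ is a torus with two holes. Let $\varphi\colon\pi_1(V)\to\Z$ send the core of $N$ to $1$, and the circle that comes from the points $z_j$ to $0$. Then $H$ is obtained from the $g$-fold cyclic cover of $V$ determined by $\varphi$ by attaching a 2-handle along the preimage of $N$.

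By (M1), the core of $N$, pushed into the interior of $V$, is concordant to a knot $J_0$ with simple exterior $E$. Fix $J_0$ once and for all, and let $J\subset H$ be its preimage. Since $\varphi(J_0)=1$, this preimage is a knot. The concordance lifts to a concordance from $J$ to a small circle around $\{0\}\times[0,1]$, which proves (1). The knot $J$ consists of $g$ rotated copies of one fixed tangle, which proves (3).

Let $DE$ be the double of $E$ along $F$. It is simple by (M2), and its boundary consists of three tori. By Thurston's theorem \cite{Thurston}, its interior is hyperbolic with finite volume. Fix disjoint horoball neighborhoods of its cusps. The map $\varphi$ extends to $\pi_1(DE)$ by symmetry, and determines a $g$-fold cyclic cover of $DE$.

Let $H'$ be an integral surgery on $J$. The double of $H'$ along its boundary is a Dehn filling of this cover. One filling slope projects to $g$ times the core of $N$. The other two project to a class $g\lambda+k\mu$ and to its mirror image, where $\mu$ and $\lambda$ are the meridian and a fixed longitude of $J_0$, and $k\in\Z$. On a flat torus, the length of $g\lambda+k\mu$ is at least $g$ times the area divided by the length of $\mu$, whatever $k$ is. So there is a $g_0$ such that all three slopes are longer than $2\pi$ when $g\geq g_0$.

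By (GT), the double of $H'$ is negatively curved, and so it is irreducible and atoroidal. An essential sphere or disk in $H'$ would give an essential sphere in the double. In their absence, an essential torus or annulus in $H'$ would give an incompressible torus in the double. Hence $H'$ is simple.
\end{proof}

\section{Proofs of main results}

We keep the notation of Section \ref{sec:braids}. All three results rest on the following estimate, which is the gluing argument of \cite{LP} applied to the fillings $X_I'$.

\begin{proposition}\label{prop:bound}
Let $I$ be admissible with $v(I)\geq1$. Then every spin filling $W$ of $(Y,\s_I)$ has $b_2(W)\geq a/3$.
\end{proposition}

\begin{proof}
Write $v=v(I)$ and $b=b_2(W)$. The closed manifold $Z=X'_I\cup_Y(-W)$ is spin, and it is indefinite because $b^\pm(X'_I)>0$. By Novikov additivity, $|\sigma(Z)|\geq4av-b$. By the Mayer--Vietoris sequence and Lemmas \ref{lem:sublinks} and \ref{lem:fillings},
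\[
b_2(Z)\leq b_2(X'_I)+b+b_1(Y)\leq (r+p+4av)+b+(g-p)\leq 2r+4av+b.
\]
Theorem \ref{thm:furuta} gives $4(2r+4av+b)\geq5(4av-b)$. Therefore $9b\geq4av-8r\geq3a$.
\end{proof}

We first prove Theorem \ref{thm:surgery} without the requirement that the manifold be hyperbolic. This case contains the whole reduction.

\vspace{3mm}\noindent
\textbf{Proof of Theorem \ref{thm:surgery} without hyperbolicity:}
In outline, the spin structures on $Y$ will be the colorings of $G$. A proper coloring gives an unlink that can be blown down. Conversely, the trace of a surgery description with $b_1(Y)$ components is a small spin filling, so its coloring must be proper.

Let $G$ have vertices $1,\dots,n$. We may assume that it has an edge. Put $g=2n$, and label the strands $1^+,1^-,\dots,n^+,n^-$ in cyclic order. The pairs are the sets $\{i^+,i^-\}$. Each edge $\{i,j,k\}$ gives the two triples $\{i^+,j^+,k^+\}$ and $\{i^-,j^-,k^-\}$. Take $a=8r$. The diagram $L$ can be written down in polynomial time, and $H_1(Y)\cong\Z^n$, so we take $m=n$. An admissible set $I$ assigns a sign to each vertex, and $v(I)$ is the number of edges whose three vertices have the same sign. Thus $G$ is 2-colorable exactly when some admissible $I$ has $v(I)=0$.

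Suppose that such an $I$ exists. By Lemma \ref{lem:sublinks}, $L_I$ is an $n$-component unlink with all framings $+1$. Blowing it down presents $Y$ as integral surgery on a link with $n$ components. Since $b_1(Y)=n$, we get $S(Y)=n$.

Suppose conversely that $Y$ is Dehn surgery on an $n$-component link, with coefficients $s_i/t_i$ in lowest terms. Then $H_1(Y)\cong\Z^n$ is a quotient of the free abelian group on the $n$ meridians, so every surgery relation is trivial. The coefficient of the $i$th meridian in the $i$th relation is $s_i$. Hence every surgery coefficient is $0$, and the trace of the link is spin with $b_2=n$. It induces some spin structure $\s_I$ on $Y$. Since $n<a/3$, Proposition \ref{prop:bound} gives $v(I)=0$.

It remains to check the claims in (1). The fillings $X'_I$ have signature divisible by $16$, because $4$ divides $a$. So all Rokhlin invariants vanish.

To compute the weight, let $L_+$ be the sublink formed by the positive strands. Killing the meridians of the $n$ components $K_{i^-}$ in $\pi_1(Y)$ gives a quotient of $\pi_1(S^3\setminus L_+)$ in which every loop $K_{i^-}$ is trivial. Consider the braid of $L_+\cup K_{i^-}$. The negative triples and all pairs but the $i$th contribute nothing to it. The positive triples are supported near the convex hull of the positive points, and $z_{i^-}$ lies outside this hull. So $K_{i^-}$ differs from a split unknot by the single full twist with $K_{i^+}$, and it is freely homotopic in $S^3\setminus L_+$ to a meridian of $K_{i^+}$. Meridians normally generate $\pi_1(S^3\setminus L_+)$, so the quotient is trivial. The weight is therefore at most $n$, and it is at least $b_1(Y)=n$.
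\qed

\vspace{3mm}
We now add two components to the diagram. Return to arbitrary $\mathcal{P}$ and $\mathcal{T}$, and assume that $g\geq g_0$. Choose two disjoint intervals in $S^1$ that avoid the fibers used by the letters. Over them lie two copies $H_1,H_2\subset D\times S^1$ of $H$, disjoint from $L$. Let $J_1\subset H_1$ and $J_2\subset H_2$ be copies of the knot of Lemma \ref{lem:knot}, each with framing $0$. Let $M$ be the result of surgery on
\[
\widehat L=L\cup J_1\cup J_2.
\]
By Lemma \ref{lem:knot}(1), $\widehat L$ is concordant to the split union of $L$ and a two-component unlink, by a concordance that is a product on $L$. Surgery along the concordance gives a homology cobordism $C$ from $M$ to $Y\#2(S^1\times S^2)$.

Each spin structure $\s$ on $M$ extends uniquely over $C$, and so determines a spin structure $\s_I$ on the summand $Y$. Write $I=I(\s)$. The map $\s\mapsto I(\s)$ is an affine surjection onto the admissible sets.

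\begin{lemma}\label{lem:hyp}
The manifold $M$ is hyperbolic, and $H_1(M)\cong\Z^{g-p+2}$. If $(M,\s)$ has a spin filling with $b_2<a/3$, then $v(I(\s))=0$.
\end{lemma}

\begin{proof}
Zero-surgery on the circles $U_j$ gives the open book with page $P$ and trivial monodromy. Each letter $(A,k)$ is a surgery along a curve in a page, with coefficient $-1/k$ relative to the page framing, and so changes the monodromy by a power of a Dehn twist. Thus $Y$ is an open book with page $P$, and $H_1,H_2$ are thickenings of two of its pages. They are the handlebodies of a Heegaard splitting of $Y$, with a product region between them.

By Lemma \ref{lem:knot}(2), $M$ is then a union of two simple manifolds along a closed surface of genus $g$. So it is Haken, and it is simple by (M2). It is not Seifert fibered, since a separating incompressible surface of genus at least two would cut a Seifert fibered space into $I$-bundles, which are not simple. Hence $M$ is hyperbolic \cite{Thurston}. Its homology is that of $Y\#2(S^1\times S^2)$.

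Given a spin filling of $(M,\s)$, glue on $C$, and attach two 3-handles along the spheres in the $S^1\times S^2$ summands. The spin structure extends over the 3-handles, and neither step increases $b_2$. The result is a spin filling of $(Y,\s_{I(\s)})$, to which Proposition \ref{prop:bound} applies.
\end{proof}

\noindent
\textbf{Proof of Theorem \ref{thm:surgery}:}
Adding isolated vertices to $G$ does not affect 2-colorability, so we may assume that $n\geq g_0$. Use the same pairs, triples and $a$ as before, and put $m=n+2$. By Lemma \ref{lem:hyp}, $M$ is hyperbolic and $H_1(M)\cong\Z^m$. The knot $J_0$ and the constant $g_0$ do not depend on $G$, so $\widehat L$ can be written down in polynomial time.

If $G$ is 2-colorable, blowing down the unlink $L_I$ inside $\widehat L$ leaves an integral surgery diagram for $M$ with $m$ components. If $S(M)=m$, then as before the surgery coefficients are all zero, and the trace is a spin filling with $b_2=m<a/3$. Lemma \ref{lem:hyp} then gives an admissible $I$ with $v(I)=0$, so $G$ is 2-colorable.

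Killing the meridians of $J_1$ and $J_2$ in $\pi_1(M)$ gives a quotient of $\pi_1(Y)$. So the weight of $\pi_1(M)$ is at most $n+2$, and hence equal to $m$. Finally, a spin filling of $(M,\s)$ is obtained from $X'_{I(\s)}$ by adding two 1-handles and then $C$. Its signature is $-4a\,v(I(\s))$, so the Rokhlin invariant of $\s$ is zero.
\qed

\vspace{3mm}\noindent
\textbf{Proof of Theorem \ref{thm:embed}:}
Let $G$ have vertices $1,\dots,n$ and at least one edge, with $n\geq g_0$. This time take $g=n$, use no pairs, and let the triples be the edges of $G$. Take $a=8r$. Every subset of $\{1,\dots,n\}$ is admissible, and every framing of $\widehat L$ is zero. By Lemma \ref{lem:hyp}, $M$ is hyperbolic and $b_1(M)=n+2$. We show that $M$ embeds smoothly in $S^4$ if and only if $G$ is 2-colorable.

Suppose that $\{1,\dots,n\}=I\sqcup I'$ with $v(I)=v(I')=0$. By Lemma \ref{lem:sublinks}, $L_I$ and $L_{I'}$ are unlinks. The link $L_I\cup J_1\cup J_2$ is concordant to an unlink, so it is slice. Regard $S^3$ as the equator of $S^4$. Choose slice disks for $L_I\cup J_1\cup J_2$ in one hemisphere and for $L_{I'}$ in the other. Ambient surgery on the equator along these disks embeds the zero-surgery $M$ in $S^4$; compare \cite{GL}.

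Suppose conversely that $M$ embeds smoothly, and write $S^4=W\cup_M W'$. By the Mayer--Vietoris sequence, restriction gives isomorphisms
\[
H^k(W)\oplus H^k(W')\cong H^k(M),\qquad k=1,2,
\]
with any field of coefficients. In particular, $b_2(W)$ and $b_2(W')$ are at most $n+2$, which is less than $a/3$. Let $\s$ be the spin structure that $S^4$ induces on $M$. Every spin structure in $\s+H^1(W;\F)$ extends over $W$, and every spin structure in $\s+H^1(W';\F)$ extends over $W'$.

The affine surjection of Lemma \ref{lem:hyp} carries these two families to affine subspaces $x+R$ and $x+R'$ of $\F^n$, where $R$ and $R'$ are linear subspaces with $R+R'=\F^n$. By that lemma, no vector in $x+R$ or $x+R'$ has an edge of $G$ in its support.

Choose a basis of $\F^n$ whose first $d$ vectors lie in $R$ and whose remaining vectors lie in $R'$. Write these vectors as the rows of a matrix, and expand its determinant along the first $d$ rows. Some term of this Laplace expansion is nonzero. So there is a partition $\{1,\dots,n\}=I\sqcup I'$ for which the coordinate projections $R\to\F^{I}$ and $R'\to\F^{I'}$ are both onto. Some vector of $x+R$ is therefore equal to $1$ on all of $I$, and hence $I$ contains no edge. The same holds for $I'$, so $G$ is 2-colorable.
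\qed

\vspace{3mm}\noindent
\textbf{Proof of Corollary \ref{coro:approx}:}
Use the manifold $M$ of Theorem \ref{thm:surgery}, but with $a=8r^q$ for a fixed integer $q\geq1$. The construction still takes polynomial time. The diagram has size $c\leq r^{q+q_0}$, for a constant $q_0$ independent of $q$ and $G$. Note that $m\leq r\leq a/8$.

If $G$ is 2-colorable, then $M$ is zero-surgery on an $m$-component link. The double of the trace is $\#^mS^2\times S^2$, so $\varepsilon(M)\leq r$.

Now suppose that $G$ is not 2-colorable, and that $M$ embeds in $\#^kS^2\times S^2$. Then $M$ separates, and by the Mayer--Vietoris sequence either side is a spin filling with $b_2\leq2k+m$. Lemma \ref{lem:hyp} gives $2k+m\geq a/3$, so $\varepsilon(M)>a/10$.

The ratio of the two bounds is $a/(10r)\geq r^{q-2}$. This exceeds $c^{1-\delta}$ once $q$ is large in terms of $\delta$. An approximation within the factor $c^{1-\delta}$ would therefore decide whether $G$ is 2-colorable.
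\qed

\end{document}
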